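\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\G}{\Gamma}
\newcommand{\no}{\nu_0}
\newcommand{\Fe}{F^e}
\newcommand{\Ge}{G^e}
\newcommand{\Lt}{\widetilde{L}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{A short proof of the a priori estimates\\ for the 3D quasi-geostrophic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Charve's smoothing and a priori Besov estimates for the transport-diffusion equation attached to the 3D quasi-geostrophic system. The diffusion operator $\G$ is non-local and has no maximum principle, and the original proof rests on commuting it with a Lagrangian change of variable. We apply instead the operator $e^{(t-\tau)\G}$ to a dyadic block of the solution at time $\tau$. The resulting function solves a pure transport equation, whose source is controlled by one moment of a convolution kernel. The argument covers all $p\in[1,\infty]$ and needs fewer hypotheses.
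\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

Much of the theory of the dissipative 2D quasi-geostrophic equation relies on a maximum principle. This tool is missing for the 3D quasi-geostrophic system, which arises from the Primitive Equations when rotation and stratification are both strong:
\begin{equation}
\pa_t\Omega+v\cdot\n\Omega-\G\Omega=0,\qquad v=(-\pa_2,\pa_1,0)\D_F^{-1}\Omega. \tag{$QG$}
\end{equation}
Here $F\in\,]0,1]$, $\D_F=\pa_1^2+\pa_2^2+F^2\pa_3^2$, and $\G=-q(D)$ with
$$
q(\xi)=\frac{|\xi|^2}{|\xi|_F^2}\big(\nu\xi_1^2+\nu\xi_2^2+\nu'F^2\xi_3^2\big),\qquad |\xi|_F^2=\xi_1^2+\xi_2^2+F^2\xi_3^2 .
$$
The constants $\nu,\nu'>0$ are the viscosity and the thermal diffusivity. When $\nu\neq\nu'$ and $F\neq1$, the operator $\G$ is non-local and the kernel of $e^{t\G}$ may change sign.

For $\G=\nu\D$, the Besov estimates considered below are due to Hmidi \cite{Hmidi} (see also \cite{Danchin} and \cite[Chapter 3]{BCD}). His method is to compose each dyadic block with a regularized flow and to localize again, using an idea of Vishik \cite{Vishik}. Charve \cite{Charve} extended it to general $\G$, and used the result in \cite{Charve2} to bound from below the lifespan of solutions of the Primitive Equations. The extension requires a singular integral formula for $\pa_3^2(-\D_F)^{-1/2}$ and a long study of the commutator of this operator with the flow. We know of no other proof in the literature.

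Our proof uses no singular integral, no change of variable in $\G$ and no second localization. It rests on one identity: if $\pa_\tau u+v\cdot\n u-\G u=f$, then $w(\tau)=e^{(t-\tau)\G}u(\tau)$ satisfies
\begin{equation}
\pa_\tau w+v\cdot\n w=e^{(t-\tau)\G}f+[v\cdot\n,e^{(t-\tau)\G}]u. \label{idea}
\end{equation}
No diffusion is left in this equation, and the sign of the kernel plays no role in bounding the commutator.

The ingredients have known antecedents. The commutator formula \eqref{DPL} is that of DiPerna and Lions \cite{DL}. Ambrosio and Trevisan \cite{AT} commute a vector field with the heat semigroup in their study of transport equations (see also \cite{BCDJ}). Closest to our argument, and its starting point, are the proofs of Schauder estimates which freeze the drift along a characteristic in the Duhamel formula \cite{CMP,HWW} and use moments of frequency-localized heat kernels \cite{HWZ}. Identity \eqref{idea} is an Eulerian form of this freezing, which suits $L^p$ norms.

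\subsection{Statement of the main results}

We study the linear equation
\begin{equation}
\pa_t u+v\cdot\n u-\G u=\Fe+\Ge \label{TD}
\end{equation}
on a bounded time interval, with $\dv v=0$ and $v\in L^1_tW^{1,\infty}$. By a solution we mean a distributional solution belonging to $L^\infty_tB^{s_0}_{p,\infty}$ for some $s_0>-1$. These assumptions give a meaning to $v\cdot\n u=\dv(vu)$. Neither this norm of $u$ nor $\|v\|_{L^\infty}$ enters the estimates. We set
$$
\no=\min(\nu,\nu'),\qquad M=\frac{\max(\nu,\nu')}{\no},\qquad L(\tau)=\|\n v(\tau)\|_{L^\infty}.
$$
The letter $C$ stands for absolute constants, and $C_F$ for constants depending on $F$ alone. Throughout, $p,r\in[1,\infty]$, and $(\no r)^{1/r}=1$ if $r=\infty$.

Both theorems will follow from one estimate, which requires no smallness.

\begin{prop}[Global estimate]\label{global}
Let $s\in\,]-1,1[$ and let $u$ solve \eqref{TD} on $[0,t]$. Set $\Theta=1+\no t$, $A=M+(1-|s|)^{-1}$ and
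$$
\cD=\|u(0)\|_{B^s_{p,\infty}}+\|\Fe\|_{\Lt^1_tB^s_{p,\infty}}+\Big(\frac{\Theta}{\no}\Big)^{1-\frac1r}\|\Ge\|_{\Lt^r_tB^{s+\frac2r-2}_{p,\infty}} .
$$
If $\cD<\infty$, then
$$
\no^{\frac1r}\|u\|_{\Lt^r_tB^{s+\frac2r}_{p,\infty}}\leq C_F\,\Theta^{\frac1r}\exp\Big(C_FA\int_0^tL\,d\tau\Big)\,\cD .
$$
The factor $\Theta^{1/r}$ is needed only for the dyadic block $j=-1$.
\end{prop}

\begin{thm}[Smoothing effect]\label{th1}
Let $u$ solve \eqref{TD} on $[T_1,T_2]$ with $u(T_1)\in L^p$, $\Fe\in L^1([T_1,T_2],L^p)$ and $\Ge=0$. Suppose that
\begin{equation}
M\int_{T_1}^{T_2}L\,d\tau\leq1. \label{H1}
\end{equation}
Then, for $t\in[T_1,T_2]$,
\begin{multline*}
(\no r)^{\frac1r}\|u\|_{\Lt^r([T_1,t],B^{\frac2r}_{p,\infty})}\\
\leq C_F\big(1+\no(t-T_1)\big)^{\frac1r}\Big(\|u(T_1)\|_{L^p}+\int_{T_1}^t\|\Fe\|_{L^p}\,d\tau\Big).
\end{multline*}
\end{thm}

\begin{thm}[A priori estimates]\label{th2}
Let $s\in\,]-1,1[$ and let $u$ solve \eqref{TD} on $[T_1,T_2]$ with $u(T_1)\in B^s_{p,\infty}$, $\Fe\in\Lt^1([T_1,T_2],B^s_{p,\infty})$ and $\Ge\in\Lt^\infty([T_1,T_2],B^{s+\frac2r-2}_{p,\infty})$. Suppose that \eqref{H1} holds and that
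\begin{equation}
T_2-T_1+\int_{T_1}^{T_2}L\,d\tau\leq1-|s|. \label{H2}
\end{equation}
Then, for $t\in[T_1,T_2]$,
\begin{multline*}
(\no r)^{\frac1r}\|u\|_{\Lt^r([T_1,t],B^{s+\frac2r}_{p,\infty})}\leq C_F(1+\no)^2\Big(\|u(T_1)\|_{B^s_{p,\infty}}\\
+\|\Fe\|_{\Lt^1([T_1,t],B^s_{p,\infty})}+\frac1{\no}\|\Ge\|_{\Lt^\infty([T_1,t],B^{s+\frac2r-2}_{p,\infty})}\Big).
\end{multline*}
\end{thm}

\begin{rem}
These are Theorems 1 and 2 of \cite{Charve}, under weaker hypotheses. There one assumes $\|v\|_{L^\infty_tL^6}\leq C'$ and, for suitable constants,
\begin{enumerate}
\item $2CC'(T_2-T_1)^{1/4}\leq\no^3$,
\item $\exp\big(C\int_{T_1}^{T_2}L\,d\tau\big)-1\leq(C_FM)^{-1}$,
\item (in Theorem 2 only) $T_2-T_1+\int_{T_1}^{T_2}L\,d\tau\leq C_s$ and $|s+\frac2r|<1$.
\end{enumerate}
Such a field lies in $L^1_tW^{1,\infty}$, because $\|v\|_{L^\infty}\leq C(\|v\|_{L^6}+\|\n v\|_{L^\infty})$. Condition 2 with $C=C_F=1$ implies \eqref{H1}, and condition 3 with $C_s=1-|s|$ gives \eqref{H2}. The value of $C'$, condition 1 and the restriction on $s+\frac2r$ play no part in our proof.
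\end{rem}

\begin{rem}
The constant of Theorem \ref{th1} is written $C_{r,F}$ in \cite{Charve}. We obtain it in this form on all blocks $j\geq0$. On the block $j=-1$, the factor $(1+\no(t-T_1))^{1/r}$ cannot be removed when $r<\infty$. Indeed, take $p=\infty$, $v=0$, $\Fe=0$ and $u\equiv1$. Conditions 1 and 2 hold on any given interval if $C'$ is small, while the left-hand side equals $(\no r(t-T_1)/4)^{1/r}$. The constant of \cite{Charve} must therefore be read as containing this factor, which is absorbed there in the low-frequency step at the end of Section 4. Under condition 1 the factor is at most $(1+\no^{13}(2CC')^{-4})^{1/r}$.
\end{rem}

Section 2 contains the bounds on the semigroup. In Section 3 we turn \eqref{idea} into an inequality for each dyadic block, from which Section 4 deduces the three statements. The appendix lists the notation and the textbook facts that we use. No result of \cite{Charve} is needed.

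\section{Semigroup estimates}

Let $\cA$ be the algebra of Fourier transforms of finite measures on $\R^3$, normed by the total variation of the measure. This norm is submultiplicative and invariant under dilations. Since $(1+|x|^2)^{-1}\in L^2(\R^3)$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\begin{equation}
\|a\|_{\cA}=\|\mathcal F^{-1}a\|_{L^1}\leq C\|a\|_{H^2}\qquad\text{for }a\in H^2(\R^3). \label{H2A}
\end{equation}
Note that a function which is homogeneous of degree $2$ and smooth away from the origin belongs to $W^{2,\infty}_{loc}$.

The first lemma splits a heat semigroup off $e^{\sigma\G}$. Its only purpose is to make the constants independent of $M$.

\begin{lem}\label{split}
For $\sigma\geq0$, the function $b_\sigma=e^{-\sigma(q-\no|\xi|^2)}$ satisfies $\|b_\sigma\|_{\cA}\leq C_F$.
\end{lem}

\noindent\textbf{Proof:} If $\nu\geq\nu'$, let $\zeta=(\xi_1,\xi_2)$ and $(\alpha,\beta)=(F^{-2},1-F^{-2})$. Otherwise, let $\zeta=F\xi_3$ and $(\alpha,\beta)=(1,F^{-2}-1)$. In both cases $|\zeta|\leq|\xi|$, $|\xi|^2=\alpha|\xi|_F^2+\beta|\zeta|^2$, and $q-\no|\xi|^2=|\nu-\nu'|q_*$ with
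$$
q_*=\frac{|\xi|^2}{|\xi|_F^2}|\zeta|^2=\alpha|\zeta|^2+h,\qquad h=\beta\frac{|\zeta|^4}{|\xi|_F^2}.
$$
The two possible functions $q_*$ depend only on $F$, so by dilation it suffices to prove that $e^{-q_*}\in\cA$. Now $e^{-\alpha|\zeta|^2}$ is the Fourier transform of a Gaussian measure on a plane or a line, and
$$
d:=e^{-q_*}-e^{-\alpha|\zeta|^2}=-\int_0^1h\,e^{-(\alpha|\zeta|^2+\theta h)}\,d\theta .
$$
Here $\alpha|\zeta|^2+\theta h\geq|\zeta|^2$, as this holds for $\theta=0$ and $\theta=1$. For $|\gamma|\leq2$, the Leibniz rule and $|\zeta|\leq|\xi|$ give
$$
|\pa^\gamma h|\leq C_F\frac{|\zeta|^{4-|\gamma|}}{|\xi|^2}\leq C_F\frac{(1+|\zeta|^2)^2}{1+|\xi|^2},
\quad\text{so}\quad
|\pa^\gamma d|\leq C_F\frac{(1+|\zeta|^2)^4e^{-|\zeta|^2}}{1+|\xi|^2}.
$$
Hence $d\in H^2$, and \eqref{H2A} applies. $\blacksquare$

\medskip
Fix a smooth function $\psi$ supported in $\{\frac12\leq|\xi|\leq3\}$ and equal to $1$ near $\{\frac34\leq|\xi|\leq\frac83\}$. Define
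$$
\psi_j=\psi(2^{-j}\cdot),\quad\lambda_j=\no4^j/8\quad(j\geq0),\qquad\quad\psi_{-1}=1,\quad\lambda_{-1}=0,
$$
and let $E_j(\sigma)=\psi_j(D)e^{\sigma\G}$. Thus $E_j(0)\D_j=\D_j$ for every $j\geq-1$.

\begin{lem}\label{kernel}
For $j\geq-1$ and $\sigma>0$, the convolution kernel $K$ of $E_j(\sigma)$ belongs to $W^{1,1}$, and
$$
\|K\|_{L^1}\leq C_Fe^{-\lambda_j\sigma},\qquad\big\||x|\n K\big\|_{L^1}\leq C_FMe^{-\lambda_j\sigma}.
$$
\end{lem}

\noindent\textbf{Proof:} The Fourier transform of $x_m\pa_nK$ is $-\delta_{mn}\widehat K-\xi_n\pa_m\widehat K$. We have $\widehat K=a_0b_\sigma$ and $\xi_n\pa_m\widehat K=a_1b_\sigma$, where
$$
a_0=\psi_je^{-\no\sigma|\xi|^2},\qquad a_1=\big(\xi_n\pa_m\psi_j-M\no\sigma\,g\,\psi_j\big)e^{-\no\sigma|\xi|^2},\qquad g=\frac{\xi_n\pa_mq}{\max(\nu,\nu')}.
$$
The function $g$ is homogeneous of degree $2$, and its derivatives of order at most $2$ are bounded by $C_F$ on the unit sphere. Since $a_0$ is a Schwartz function, $K\in W^{1,1}$. By Lemma \ref{split} and \eqref{H2A}, it remains to bound suitable dilates of $a_0$ and $a_1/M$ by $C_Fe^{-\lambda_j\sigma}$ in $H^2$.

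If $j=-1$, put $\xi=\eta/\sqrt{\no\sigma}$. The two functions become $e^{-|\eta|^2}$ and $-g(\eta)e^{-|\eta|^2}$, whose $H^2$ norms are at most $C_F$.

If $j\geq0$, put $\xi=2^j\eta$ and $\theta=\no4^j\sigma$. They become $\psi e^{-\theta|\eta|^2}$ and $(M^{-1}\eta_n\pa_m\psi-\theta g\psi)e^{-\theta|\eta|^2}$. Both are supported in $\{\frac12\leq|\eta|\leq3\}$, so their $H^2$ norms are at most $C_F(1+\theta)^3e^{-\theta/4}\leq C_Fe^{-\theta/8}$. $\blacksquare$

\section{Around the transport operator}

\subsection{Commutator estimates}

Both parts of the next lemma are classical (see \cite{DL} for the first and \cite{Hmidi} for the second). We include the proof. Here and below, $u_j=\D_ju$.

\begin{lem}\label{comm}
Let $v\in W^{1,\infty}$ be divergence-free, and let $L=\|\n v\|_{L^\infty}$. For $K\in W^{1,1}$, $f\in L^p$ and $u\in B^{s_0}_{p,\infty}$ with $s_0>-1$,
\begin{align}
\|[v\cdot\n,K*]f\|_{L^p}&\leq L\,\big\||x|\n K\big\|_{L^1}\|f\|_{L^p}, \label{c1}\\
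\|[v\cdot\n,\D_j]u\|_{L^p}&\leq CL\sum_{k\geq-1}2^{-|j-k|}\|u_k\|_{L^p}. \label{c2}
\end{align}
\end{lem}

\noindent\textbf{Proof:} Since $v\cdot\n f=\dv(vf)$,
\begin{equation}
[v\cdot\n,K*]f(x)=\int_{\R^3}\n K(x-y)\cdot\big(v(x)-v(y)\big)f(y)\,dy, \label{DPL}
\end{equation}
and \eqref{c1} follows from $|v(x)-v(y)|\leq L|x-y|$ and Young's inequality.

For \eqref{c2}, expand $u=\sum_ku_k$ and use \eqref{DPL} with $f=u_k$ and $K$ the kernel of $\D_j$. We integrate by parts once, in a direction that depends on $k$. If $k\leq j$, we move the derivative from $K$ to $u_k$. As $\dv v=0$, this gives the bound
$$
L\,\big\||x|K\big\|_{L^1}\|\n u_k\|_{L^p}\leq CL\,2^{k-j}\|u_k\|_{L^p}.
$$
If $k>j$, we write $u_k=\dv(\n\D^{-1}u_k)$ and move the divergence to the other factors. This gives the bound
$$
CL\Big(\big\||x|\n^2K\big\|_{L^1}+\|\n K\|_{L^1}\Big)\|\n\D^{-1}u_k\|_{L^p}\leq CL\,2^{j-k}\|u_k\|_{L^p}.\quad\blacksquare
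$$

\subsection{Localization}

\begin{lem}\label{block}
Let $u$ solve \eqref{TD} on $[0,t]$. Suppose that $f_j=\D_j(\Fe+\Ge)\in L^1_tL^p$. Then
\begin{multline}
\|u_j(t)\|_{L^p}\leq C_Fe^{-\lambda_jt}\|u_j(0)\|_{L^p}\\
+C_F\int_0^te^{-\lambda_j(t-\tau)}\Big(\|f_j\|_{L^p}+ML\|u_j\|_{L^p}+L\sum_{k\geq-1}2^{-|j-k|}\|u_k\|_{L^p}\Big)d\tau . \label{key}
\end{multline}
\end{lem}

\noindent\textbf{Proof:} With $R_j=[v\cdot\n,\D_j]u$, the block $u_j$ satisfies
$$
\pa_\tau u_j-\G u_j=f_j+R_j-v\cdot\n u_j .
$$
The right-hand side lies in $L^1_tL^p$. On functions with spectrum in a fixed ball, $\G$ acts as a convolution with an integrable function, by \eqref{H2A}. Hence $w(\tau)=E_j(t-\tau)u_j(\tau)$ is smooth in space and absolutely continuous in time, and $\pa_\tau w=E_j(t-\tau)(\pa_\tau u_j-\G u_j)$. Therefore
$$
\pa_\tau w+v\cdot\n w=E_j(t-\tau)(f_j+R_j)+[v\cdot\n,E_j(t-\tau)]u_j ,
$$
with $w(0)=E_j(t)u_j(0)$ and $w(t)=u_j(t)$. Apply the $L^p$ estimate \eqref{transport} for the transport equation. Lemma \ref{kernel} bounds $E_j$ on $L^p$. Together with \eqref{c1}, it bounds the last commutator by $C_FMLe^{-\lambda_j(t-\tau)}\|u_j\|_{L^p}$. Finally, \eqref{c2} bounds $R_j$. $\blacksquare$

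\section{Proof of the main results}

\subsection{Proof of Proposition \ref{global}}

Let $N(\tau)=\|u(\tau)\|_{B^s_{p,\infty}}$. Suppose for now that $N$ is bounded on $[0,t]$, as is the case if $s\leq s_0$. Summing a geometric series, we get
\begin{equation}
2^{js}\Big(M\|u_j\|_{L^p}+\sum_{k\geq-1}2^{-|j-k|}\|u_k\|_{L^p}\Big)\leq\Big(M+\sum_{n\in\Z}2^{-(1-|s|)|n|}\Big)N\leq CAN. \label{sum}
\end{equation}
Put $\Theta_{-1}=\Theta$, and $\Theta_j=1$ for $j\geq0$. For every $a\in[1,\infty]$,
$$
\|e^{-\lambda_j\cdot}\|_{L^a(0,t)}\leq C\Big(\frac{\Theta_j}{\no4^j}\Big)^{\frac1a}.
$$
Let $\rho\in\{r,\infty\}$ and $t'\leq t$. We take the $L^\rho(0,t')$ norm in \eqref{key} and use Young's inequality in time, with $\frac1a=1+\frac1\rho-\frac1r$ for the term in $\Ge$ and $a=\rho$ for the others. In view of \eqref{sum}, this yields
\begin{equation}
\Big(\frac{\no4^j}{\Theta_j}\Big)^{\frac1\rho}2^{js}\|u_j\|_{L^\rho_{t'}L^p}\leq C_FY(t'),\qquad Y(t'):=\cD+A\int_0^{t'}LN\,d\tau . \label{young}
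\end{equation}
The case $\rho=\infty$ gives $N\leq C_FY$. Thus $Y'\leq C_FALY$, and by Gronwall's lemma
$$
Y(t)\leq\cD\exp\Big(C_FA\int_0^tL\,d\tau\Big).
$$
The case $\rho=r$, $t'=t$ of \eqref{young} is now the proposition.

It remains to check that $N$ is bounded when $s_0<s$. For an integer $m\geq1$, replace the weight $2^{js}$ by $\omega_j=\min(2^{js},m2^{js_0})$, and $N$ by the bounded function $N_m=\sup_j\omega_j\|u_j\|_{L^p}$. We have $\omega_j\leq2^{js}$ and $\omega_j\leq2^{\kappa|j-k|}\omega_k$, where $\kappa=\max(|s|,|s_0|)<1$. So \eqref{sum} and \eqref{young} hold for this weight, with $M+(1-\kappa)^{-1}$ in place of $A$. Gronwall's lemma then bounds $N_m$ independently of $m$, and we let $m\to\infty$. $\blacksquare$

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Translate time so that $T_1=0$, and note that $r^{1/r}\leq2$.

For Theorem \ref{th1}, apply Proposition \ref{global} with $s=0$. Then $A\leq2M$, so $A\int_0^tL\,d\tau\leq2$ by \eqref{H1}. Since the $\D_j$ are uniformly bounded on $L^p$, we have $\cD\leq C(\|u(0)\|_{L^p}+\|\Fe\|_{L^1_tL^p})$, and the theorem follows.

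For Theorem \ref{th2}, conditions \eqref{H1} and \eqref{H2} give $A\int_0^tL\,d\tau\leq2$ and $\Theta\leq1+\no$. As $t\leq\Theta/\no$, H\"older's inequality in time gives
$$
\Big(\frac\Theta\no\Big)^{1-\frac1r}\|\Ge\|_{\Lt^r_tB^{s+\frac2r-2}_{p,\infty}}\leq\frac\Theta\no\|\Ge\|_{\Lt^\infty_tB^{s+\frac2r-2}_{p,\infty}} .
$$
Inserting these bounds in Proposition \ref{global} proves the theorem. $\blacksquare$

\section{Appendix}

\subsection{Besov spaces}

We follow \cite[Chapter 2]{BCD}. Take a smooth radial function $\chi$ supported in $\{|\xi|\leq\frac43\}$ and equal to $1$ near $\{|\xi|\leq\frac34\}$, and put $\varphi=\chi(\cdot/2)-\chi$. The dyadic blocks are $\D_{-1}=\chi(D)$ and $\D_j=\varphi(2^{-j}D)$ for $j\geq0$. The kernel of $\D_j$ has the form $2^{3j}H(2^j\cdot)$, with one Schwartz function $H$ for $j=-1$ and another for all $j\geq0$. The norms are
$$
\|u\|_{B^s_{p,\infty}}=\sup_{j\geq-1}2^{js}\|u_j\|_{L^p},\qquad\|u\|_{\Lt^r(I,B^s_{p,\infty})}=\sup_{j\geq-1}2^{js}\|u_j\|_{L^r(I,L^p)},
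$$
and the subscript $t$ refers to $I=[0,t]$. We use the Bernstein inequalities
$$
\|\n u_k\|_{L^p}\leq C2^k\|u_k\|_{L^p}\ \ (k\geq-1),\qquad\|\n\D^{-1}u_k\|_{L^p}\leq C2^{-k}\|u_k\|_{L^p}\ \ (k\geq0).
$$
Multiplication by a function of $W^{1,\infty}$ is continuous on $B^{s_1}_{p,\infty}$ for $|s_1|<1$, and $\sum_ku_k$ converges to $u$ in this space if $u\in B^{s_0}_{p,\infty}$ and $s_1<s_0$. These two facts serve only to define $vu$ and to expand the commutator in the proof of \eqref{c2}.

\subsection{The transport equation}

Let $v\in L^1_tW^{1,\infty}$ be divergence-free. If $w(0)\in L^p$ and $\pa_\tau w+v\cdot\n w\in L^1_tL^p$, with $w$ bounded, then
\begin{equation}
\|w(t)\|_{L^p}\leq\|w(0)\|_{L^p}+\int_0^t\|\pa_\tau w+v\cdot\n w\|_{L^p}\,d\tau . \label{transport}
\end{equation}
This follows by integrating along the flow of $v$, which preserves the Lebesgue measure, and applying Minkowski's inequality.

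\begin{thebibliography}{99}

\bibitem{AT} L. Ambrosio and D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014), 1179--1234.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BCDJ} E. Bru\'e, M. Colombo, G. De Philippis and C. J. P. Johansson, Regularity estimates in transport equations via heat flow and quantitative differentiation, arXiv:2607.13751.

\bibitem{Charve} F. Charve, A priori estimates for the 3D quasi-geostrophic system, \emph{J. Math. Anal. Appl.} 444 (2016), 911--946. Statements and numbering are quoted from arXiv:1411.7132.

\bibitem{Charve2} F. Charve, Asymptotics and lower bound for the lifespan of solutions to the Primitive Equations, arXiv:1411.6859.

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case, arXiv:1902.02616.

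\bibitem{Danchin} R. Danchin, Uniform estimates for transport-diffusion equations, \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 1--17.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{HWW} Z. Hao, Z. Wang and M. Wu, Schauder's estimates for nonlocal equations with singular L\'evy measures, arXiv:2002.09887.

\bibitem{HWZ} Z. Hao, M. Wu and X. Zhang, Schauder's estimate for nonlocal kinetic equations and its applications, arXiv:1903.09967.

\bibitem{Hmidi} T. Hmidi, R\'egularit\'e h\"old\'erienne des poches de tourbillon visqueuses, \emph{J. Math. Pures Appl.} 84 (2005), 1455--1495.

\bibitem{Vishik} M. Vishik, Hydrodynamics in Besov spaces, \emph{Arch. Ration. Mech. Anal.} 145 (1998), 197--214.

\end{thebibliography}

\end{document}
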